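# High-harmonic emission from a modulated level at arbitrary coupling: Bessel's integral with a complex phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** An excited level whose energy oscillates with amplitude $A$ and frequency $\omega$ emits a comb of harmonics. For weak coupling $\lambda$ to the radiation field, the comb is known to have the Bessel weights $J_m^2(A/\omega)$.

We remove the assumption of weak coupling. In the many-harmonic limit $\omega\to0$ we obtain the wave function of the emitted photon by quadratures, to all orders in $g=\lambda^2/(A\omega)$, and prove a norm error of order $\omega^{1/8}$ up to logarithms. The coupling may be large, the lines may overlap, and the level may cross the edges of the continuum. The Bessel function is replaced by Bessel's integral with a complex phase determined by the self-energy. This phase fills in the zeros of the plateau, changes its envelope and fixes the shapes of the emitted pulses. At fixed $\omega$ we prove that the Bessel law itself holds as $g\to0$, even if $\lambda$ is not small.

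## 1. Introduction

A strong periodic field splits an excited level into a ladder of Floquet states, each of which can radiate. The driven Friedrichs model is the simplest model of this kind of high-harmonic generation (HHG) that keeps the emitted field as a quantum system.

Yamane, Tanaka, Domina, Passante and Petrosky [1] studied it by complex spectral analysis. They expressed the Floquet resonance states through the continued fractions of Ref. [2]. For $\lambda\ll1$ they found the resonance energy to order $\lambda^2$ and line intensities governed by $J_m^2(A/\omega)$, and they traced the pulsed emission to interference between the resonances. Ref. [3] continued the weak-coupling analysis to the plateau, the cutoff and the transient spectrum.

Bessel weights go back to Tien and Gordon [4] and remain the form taken by recent analytic results [5, 6]. An exact Floquet scattering theory for structured continua is also available [7]. It requires the inverse of an infinite matrix, which is computed by truncation.

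On the rigorous side, Joye and Merkli [8] treated slowly varying levels at small $\lambda$. Over times of order $1/\omega$ they obtained the atomic amplitude with error $O(\omega+\lambda^2+\lambda^4/\omega)$. For the photon they obtained averages against fixed test functions, which do not resolve the harmonics. They assume that the level stays above the threshold and that the field correlation decays faster than $t^{-2}$. Neither assumption holds for the example of Ref. [1].

At arbitrary coupling, single sweeps through a continuum can be solved. The linear sweep is due to Demkov and Osherov [9], and a parabolic sweep to Basko [10].

Here we treat the periodic problem without assuming that $\lambda$ is small. Theorem 1 gives the outgoing photon, with its phase and individual lines, when the harmonics are numerous and their width is at most a fixed multiple of their spacing. Theorem 2 treats fixed $\omega$. It contains the weak-coupling limit of Ref. [1] and extends it to any fixed $\lambda$ in an intense field.

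Our construction borrows three ideas: solving a sweep in the energy representation [9], the WKB treatment of three-term recursions [11], and adding successive sweeps coherently [12]. The new results are the resulting amplitude and the error bounds, which are uniform from weak to strong coupling.

## 2. Model and the Floquet equation

We set $\hbar=c=1$ and label the photon by its energy $\nu$. A state is a pair $\Psi=(a,\psi)\in\mathbb C\oplus L^2(0,k_c)$, and it evolves by

$$
i\dot a=E(t)a+\lambda\int v\psi\,d\nu,\qquad i\dot\psi=\nu\psi+\lambda va,\qquad E(t)=\epsilon_d+A\sin\omega t, \tag{1}
$$

with $\Psi(0)=(1,0)$. We assume that $v\ge0$, that $\rho=v^2$ is smooth on $[0,k_c]$ and zero outside, and that $0<\epsilon_d<k_c$ with $\rho(\epsilon_d)>0$. Jumps of $\rho$ at the band edges are allowed. After the uncoupled odd photon states are dropped, the model of Ref. [1] is the case $\rho=4\nu$, $k_c=2\pi$.

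We write

$$
T=\frac{2\pi}{\omega},\quad N=\frac A\omega,\quad \beta=A\omega,\quad g=\frac{\lambda^2}{\beta},\quad E_\pm=\epsilon_d\pm A,\quad x=\frac{\nu-\epsilon_d}{A}.
$$

The amplitude at $\lambda=0$ is

$$
a_0(t)=e^{-i\epsilon_dt-iN(1-\cos\omega t)}=\sum_m\alpha_me^{-i\nu_mt},\qquad \alpha_m=e^{-iN}i^mJ_m(N),\quad \nu_m=\epsilon_d+m\omega .
$$

Let $\hat a(\nu)=\int e^{i\nu t}a(t)\,dt$, with $a=0$ for $t<0$. Eliminating the photon gives the Floquet equation $\mathcal L\hat a=i$ for $\operatorname{Im}\nu>0$, where

$$
\mathcal L=\mathcal L_0-\lambda^2\Sigma(\nu),\qquad \Sigma(\nu)=\int_0^{k_c}\frac{\rho(\mu)\,d\mu}{\nu-\mu},
$$

$$
\mathcal L_0\hat a(\nu)=(\nu-\epsilon_d)\hat a(\nu)-\frac A{2i}\big[\hat a(\nu+\omega)-\hat a(\nu-\omega)\big]. \tag{2}
$$

On each ladder $\nu+\omega\mathbb Z$ this is the tridiagonal problem of Ref. [1]. Functions of real $\nu$ are always understood as boundary values from above.

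We measure the accuracy of a proposed outgoing photon $\varphi$ by

$$
\mathcal E[\varphi]=\limsup_{t\to\infty}\big\|\Psi(t)-(0,e^{-i\nu t}\varphi)\big\|.
$$

At late times the spectrum and the spatial distribution then have $L^1$ errors of at most $\mathcal E(2+\mathcal E)$.

## 3. Solution of the Floquet equation to all orders in the coupling

### 3.1. The outgoing photon

Put $T_j=(2j+1)T/4$ and $I_j=[T_{j-1},T_j]$. The level rises during the sweep $I_j$ for even $j$ and falls for odd $j$. The free amplitude of one sweep is $B_j(\nu)=\int_{I_j}e^{i\nu t}a_0\,dt$.

We absorb the self-energy by multiplying each $B_j$ by a function of $\nu$. Let $p=\sqrt{1-x^2}$, with $\operatorname{Re}p>0$ in the upper half plane, and define

$$
\ell=\frac\Sigma p,\qquad M(\nu)=\exp\Big(ig\int_\nu^\infty\ell\,d\mu\Big),\qquad M_\pm=M(E_\pm). \tag{3}
$$

The multipliers of the successive sweeps are

$$
M_0=M,\qquad M_1=M_+^2/M,\qquad M_{j+2}=(M_+/M_-)^2M_j .
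$$

They satisfy $M_j'=-i(-1)^jg\ell M_j$, and $M_{j+1}=M_j$ at the turning energy $E(T_j)$.

The first sweep must also carry the initial condition. The function $\ell$ is analytic in the upper half plane, has integrable boundary singularities, and is $O(\nu^{-2})$ at infinity. By the Paley–Wiener theorem, $1/M=1+\hat f$ with $f\in L^2(0,\infty)$. Set

$$
F(t)=1+\int_0^t\bar a_0f\,ds,\qquad Z=F(T/4),\qquad W(\nu)=\int_0^{T/4}e^{i\nu t}a_0F\,dt,
$$

and define

$$
\mathcal A=MW+Z\sum_{j\ge1}M_jB_j . \tag{4}
$$

To sum this series, introduce

$$
\Theta(\nu)=\frac{\lambda^2}{\omega}\int_{E_-}^{\nu}\frac{\Sigma(\mu)\,d\mu}{\sqrt{A^2-(\mu-\epsilon_d)^2}},\qquad z=\epsilon_d+\frac2T\Theta(E_+),\qquad \gamma=-\operatorname{Im}z>0. \tag{5}
$$

Then $M=M_-e^{-i\Theta}$ and $M_{j+2}B_{j+2}=e^{i(\nu-z)T}M_jB_j$. Substituting $\omega t=3\pi/2+\tau$ in $B_1$ and $B_2$ gives

$$
\mathcal A(\nu)=MW+\frac{ZM_+^2}{M_-}\,e^{iN(3\pi x/2-1)}\,\frac{T\,\mathcal J(\nu)}{1-e^{i(\nu-z)T}}, \tag{6}
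$$

$$
\mathcal J(\nu)=\frac1\pi\int_0^\pi\cos\Big(\frac{\nu-\epsilon_d}{\omega}\,\tau+N\sin\tau-\Theta(\nu)\Big)\,d\tau . \tag{7}
$$

For $\Theta=0$ and $\nu=\nu_m$, Eq. (7) is Bessel's integral for $(-1)^mJ_m(N)$.

**Theorem 1 (many harmonics).** *Fix $K\ge1$. There is a constant $C$, depending only on $\rho$, $\epsilon_d$ and $K$, such that for all sufficiently small $\omega$ and all $A,\lambda$ with*

$$
K^{-1}\le A\le\omega^{-K},\qquad \omega^K\le g\le K,
$$

*we have*

$$
\mathcal E[-i\lambda v\mathcal A]\le C\,\omega^{1/8}|\log\omega|^{C}.
$$

We shall see that $\gamma/\omega$ is comparable to $g$, so the condition $g\le K$ bounds the ratio of line width to line spacing. It allows any fixed $\lambda$, and also $\lambda\to\infty$.

**Theorem 2 (fixed frequency).** *Fix $K$ and $\omega$. Suppose that no $\nu_m$ is a band edge and that $\rho(\nu_m)\rho(\nu_{m+1})>0$ for some $m$. Define*

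$$
z_B=\epsilon_d+\lambda^2\sum_mJ_m^2(N)\Sigma(\nu_m),\qquad \psi_B=\lambda v\sum_m\frac{\alpha_m}{\nu-z_B-m\omega}.
$$

*Then, for all sufficiently small $g$ and uniformly in $\omega\le A\le g^{-K}$,*

$$
\mathcal E[\psi_B]\le C\,g^{1/2}|\log g|^{C}.
$$

The energy $z_B$ is the second-order eigenvalue of Ref. [1].

### 3.2. Error estimates

Put $\eta=\sqrt\omega$ for Theorem 1 and $\eta=\sqrt g$ for Theorem 2. In both cases $N\ge1$, $A$ is bounded below, and $A$, $\lambda$, $T$ and $1/g$ are bounded by powers of $1/\eta$.

We write $X\preceq X'$ for $X\le C|\log\eta|^CX'$, and $\asymp$ for two-sided bounds without logarithms. A quantity is *negligible* if it is $O(\eta^k)$ for every $k$. Let $\Delta$ be the distance from $\nu$ to $\{0,k_c\}$, and put

$$
\langle\nu\rangle=1+|\nu|,\quad y=\big|1-|x|\big|,\quad Y=y+\frac1N,\quad h=\frac\eta{\Delta+\eta}+\frac\eta{y+\eta},\quad t_1=T\Big\lceil\frac{\log^2\eta}{g}\Big\rceil .
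$$

For $0<s<1$,

$$
\int\frac{y^{-s}}{\langle\nu\rangle}\,d\nu\preceq1,\qquad \int\frac{h}{\langle\nu\rangle}\,d\nu\preceq\eta,\qquad \int\frac{h\,y^{-s}}{\langle\nu\rangle}\,d\nu\preceq\eta^{1-s}. \tag{8}
$$

Indeed, on $|x|\le\frac12$ we have $y\asymp1$ and $\int d\nu/\langle\nu\rangle\preceq1$. On $|x|\ge\frac12$ we have $d\nu/\langle\nu\rangle\asymp dx/|x|$. This gives the first two bounds, and the third follows by splitting at $y=\eta$.

The weights $\langle\nu\rangle$ and $Y$, and in Theorem 1 also $h$, change by bounded factors when $\nu$ moves by $\omega$. In integrals against these weights, a nonnegative $\omega$-periodic factor can therefore be replaced by its mean.

Integration by parts in the definition of $\Sigma$ gives $|\Sigma|\le C\log(2+1/\Delta)/\langle\nu\rangle$ and $|\Sigma'|\le C/(\Delta\langle\nu\rangle)$ in the closed upper half plane. On the set $\Delta<\eta^L$, every integrand below that contains $\Sigma$ is at most a fixed power of $1/\eta$ times $\log(2+1/\Delta)(1+y^{-3/4})$. By Hölder's inequality this set contributes $O(\eta^2)$ if $L$ is large, and we omit it. Elsewhere,

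$$
|\Sigma(\nu)|\preceq\frac1{\langle\nu\rangle},\qquad |\Sigma(\nu+i\eta)-\Sigma(\nu)|\preceq\frac h{\langle\nu\rangle}. \tag{9}
$$

**Lemma 1.** *Let $I$ be a subinterval of a sweep, and let $\|u\|_V=\sup|u|+\operatorname{Var}u$. For real $\nu$,*

$$
\Big|\int_Ie^{i\nu t}a_0u\,dt\Big|\le C\,\frac{\sup|u|}{\beta^{1/2}Y^{1/4}}+C\log(2N)\,\frac{\sup|\dot u|}{\beta\,Y^{1/2}}, \tag{10}
$$

$$
\Big|\int_Ie^{i\nu t}a_0u\,dt\Big|\le C\,\frac{\|u\|_V}{\beta^{1/2}Y^{1/4}}. \tag{11}
$$

*Proof.* The phase has the monotone derivative $A(x-\sin\omega t)$. The set where $|x-\sin\omega t|\le s$ has length at most $Cs/(\omega\sqrt{y+s})$. To see this, note that on this set $1-|\sin\omega t|\le3s$ if $y\le2s$, while $\cos^2\omega t\ge y/2$ if $y>2s$.

Choose $s=N^{-1/2}Y^{1/4}\ge1/N$. This set then contributes the first term of (10). On the remaining intervals, of which there are at most two, integrate by parts. The terms without $\dot u$ are at most $C\sup|u|/(As)$, which is again the first term.

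The term with $\dot u$ is at most $\sup|\dot u|\int dt/(A|x-\sin\omega t|)$. Each dyadic range of $|x-\sin\omega t|$ contributes at most $C/(\beta\sqrt Y)$ to this integral, and there are at most $C\log(2N)$ such ranges. This proves (10). The case $u=1$ and a Stieltjes integration by parts give (11). ∎

Every normalized solution of (1) has atomic amplitude $a=a_0u$ with $|u|\le1$ and $|\dot u|\le\lambda\|v\|=\sqrt{g\beta}\,\|v\|$. Hence, whatever its initial state,

$$
\Big|\int_Ie^{i\nu t}a\,dt\Big|\preceq\beta^{-1/2}(1+Y^{-1/2}). \tag{12}
$$

This bound requires only that $g$ be bounded. It takes the place of the weak-coupling assumption.

Now let $b\in L^2(0,\infty)$ be a trial amplitude such that $\hat b$ is bounded and the residual $\hat r=\mathcal L\hat b-i$ is in $L^2$. Then $\nu\hat b-i\in L^2$, so $b\in H^1(0,\infty)$ and $b(0)=1$. Define

$$
\Psi_b(t)=\Big(b(t),\,-i\lambda v\int_0^te^{-i\nu(t-s)}b(s)\,ds\Big),\qquad \psi_b=-i\lambda v\hat b .
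$$

The state $\Psi_b$ satisfies (1) with an extra source $r(t)$ in the atomic equation. Differentiating its scalar product with an exact solution gives

$$
\|\Psi_b(t)-\Psi(t)\|=\sup_a\Big|\int_0^t\bar a\,r\,ds\Big|, \tag{13}
$$

where $a$ ranges over the atomic amplitudes of all normalized solutions. The interval $[0,3t_1]$ contains $\preceq1/g$ sweeps. So for $t\le3t_1$ and any splitting $r=r_1+r_2$ in $L^2$, Plancherel's theorem and (12) give

$$
\|\Psi_b(t)-\Psi(t)\|\preceq\frac1{g\sqrt\beta}\int|\hat r_1|(1+Y^{-1/2})\,d\nu+\sqrt{t_1}\,\|r_2\|_2 . \tag{14}
$$

Later times are handled by Cook's method [13].

**Lemma 2.** *Suppose that $\|e^{cgt/T}b\|_2\le\eta^{-C}$ for some fixed $c>0$. For any $t_2\in[2t_1,3t_1]$, up to a negligible term,*

$$
\mathcal E[\psi_b]\le\|\Psi_b(t_2)-\Psi(t_2)\|+|b(t_2)|+2\|\psi_b\|_{L^2(\Delta<\eta)} .
$$

*Proof.* The norm of $b$ in $L^2(t_1,\infty)$ is negligible. Hence $\varphi=-i\lambda v\int_0^{t_1}e^{i\nu s}b\,ds$ differs negligibly from $\psi_b$, and $e^{-i\nu t_2}\varphi$ differs negligibly from the photon part of $\Psi_b(t_2)$.

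Take $\chi\in C_c^\infty(0,k_c)$ with $0\le\chi\le1$, with $\chi=1$ on the part of the band where $\Delta\ge\eta$, and with $|\chi^{(k)}|\le C_k\eta^{-k}$. Then $|\int\rho\chi e^{-i\nu s}d\nu|\le C_k(\eta s)^{-k}$. The free packet $(0,e^{-i\nu t}\chi\varphi)$ therefore solves (1) up to a source of norm at most

$$
C_k\lambda^2\|b\|_{L^1(0,t_1)}\,[\eta(t-t_1)]^{-k}.
$$

Its integral over $t\ge2t_1$ is negligible, because $\eta t_1\ge c/\eta$ and $k$ is arbitrary. Inserting $\chi$ at time $t_2$ and removing it at time $t$ costs at most $2\|\varphi\|_{L^2(\Delta<\eta)}$. ∎

### 3.3. Proof of Theorem 1

**Step 1: regularization.** We first show that $\int|\operatorname{Im}\ell|\,d\nu\le C$. On $|x|\le\frac12$ we have $|\operatorname{Im}\ell|=\pi\rho/p\le2\pi\rho$. On $|x|\ge\frac12$ we have

$$
|\ell|\,d\nu\le C\log(2+1/\Delta)\,\frac{dx}{|x|\,|p|},
$$

which has a bounded integral by Hölder's inequality. It follows that $|M|\asymp1$. Since $\rho(\epsilon_d)>0$, it also follows that

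$$
\gamma T=2\pi g\int_{E_-}^{E_+}\frac\rho p\,d\nu\asymp g .
$$

The comb factor $\Pi=|1-e^{i(\nu-z)T}|^{-1}$ therefore satisfies

$$
\tfrac12\le\Pi\le C/g,\qquad \operatorname{mean}\Pi\preceq1,\qquad \operatorname{mean}\Pi^2=(1-e^{-2\gamma T})^{-1}\le C/g. \tag{15}
$$

Now put $\tilde p=\sqrt{1-(x+i\eta)^2}$ and $\tilde\ell=\Sigma(\nu+i\eta)/\tilde p$. A tilde will denote any quantity of Section 3.1 built from $\tilde\ell$ in place of $\ell$. We have $|\tilde p|^2\asymp(y+\eta)(1+|x|)$ and $|1/\tilde p-1/p|\le Chy^{-1/2}$. With (8) and (9) this gives

$$
|\tilde\ell|\preceq\frac1{\langle\nu\rangle|\tilde p|},\qquad \|\ell\|_1+\|\tilde\ell\|_1\preceq1,\qquad \|\ell-\tilde\ell\|_1\preceq\eta^{1/2}. \tag{16}
$$

Thus $|\tilde M/M-1|$ and $|\tilde z-z|T$ are $\preceq g\eta^{1/2}$. By (15), replacing $z$ by $\tilde z$ changes the denominator in (6) by a relative amount $\preceq\eta^{1/2}$.

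The $L^1$ norms of $(1/M)'$ and $(1/M-1/\tilde M)'$ give $|f(t)|\preceq1/t$ and $|f(t)-\tilde f(t)|\preceq\eta^{1/2}/t$. Also $|1/M-1|+|1/\tilde M-1|\preceq1/(1+|x|)$, so $\|f\|_2+\|\tilde f\|_2\preceq\sqrt A$. Using the $L^2$ bound for $t<\omega/A$ and the pointwise bounds afterwards, we find on $[0,T/4]$

$$
\|F\|_V+\|\tilde F\|_V\preceq1,\qquad \|F-\tilde F\|_V\preceq\eta^{1/2}. \tag{17}
$$

Finally, let $\mathbb D_\nu$ be the disc of radius $c\eta\langle\nu\rangle$ about a real $\nu$, with $c$ small. Since $\eta\langle\nu\rangle\le CA(y+\eta)$, the singularities of $\tilde\ell$ lie outside the disc of twice this radius. So $\tilde\ell$ continues analytically to $\mathbb D_\nu$, the first bound in (16) holds there, and $|\tilde M|\asymp1$ there.

**Step 2: the residual of one sweep.** Define

$$
U(\nu)=\frac{g\sqrt\beta\;h\,(1+Y^{-1/4})}{\langle\nu\rangle}.
$$

Let $j\le2$, and let $w=a_0u$ be supported in $I_j$ with $\|u\|_V\preceq1$. We claim that

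$$
\big|\mathcal L(\tilde M_j\hat w)-\tilde M_j\mathcal L_0\hat w\big|\preceq U. \tag{18}
$$

Expand $\tilde M_j(\nu\pm\omega)$ to first order in (2). The linear term is $i\beta\tilde M_j'\int e^{i\nu t}w\cos\omega t\,dt$. Since $(-1)^j\cos\omega t=|\cos\omega t|$ on $I_j$, the difference in (18) equals

$$
\lambda^2\tilde M_j\tilde\ell\int e^{i\nu t}\big(|\cos\omega t|-\tilde p\big)w\,dt+\lambda^2\tilde M_j\big[\Sigma(\nu+i\eta)-\Sigma(\nu)\big]\hat w+R, \tag{19}
$$

where $R$ is the Taylor remainder. The second term is $\preceq U$ by (9) and (11).

Cauchy's estimate on $\mathbb D_\nu$ gives $|\tilde M_j''|\preceq g/(\eta\langle\nu\rangle^2|\tilde p|)$ within distance $\omega$ of $\nu$. Since $\omega=\eta^2$ and $|\tilde p|\ge c(y+\eta)$,

$$
|R|\preceq A\omega^2\,\frac{g}{\eta\langle\nu\rangle^2|\tilde p|}\,\beta^{-1/2}Y^{-1/4}\preceq U .
$$

For the first term of (19), factorize

$$
|\cos\omega t|-\tilde p=(x-\sin\omega t+i\eta)\,\kappa(t),\qquad \kappa=\frac{x+i\eta+\sin\omega t}{|\cos\omega t|+\tilde p}.
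$$

Because $\operatorname{Re}\tilde p>0$, the denominator has squared modulus at least $\cos^2\omega t+|\tilde p|^2$. Integrating $|\dot\kappa|$ then gives $\|\kappa\|_V\le C(1+|x|)/|\tilde p|$.

The factor $x-\sin\omega t$ is $1/A$ times the derivative of the phase, so we integrate that part by parts. To the part with $i\eta$ we apply (11). The first term of (19) is thus

$$
\preceq\frac{\lambda^2}{\langle\nu\rangle(y+\eta)}\Big(\frac1A+\frac{\eta}{\beta^{1/2}Y^{1/4}}\Big)\preceq U,
$$

where we used $1/A\le\sqrt K\,\eta\beta^{-1/2}$. This proves (18).

**Step 3: the turning points.** Put $e_j=e^{i\nu T_j}a_0(T_j)$. From $(i\partial_t-E)(a_0u)=ia_0\dot u$ we get

$$
\mathcal L_0B_j=i(e_{j-1}-e_j),\qquad \mathcal L_0\tilde W=i+i\int_0^{T/4}e^{i\nu t}\tilde f\,dt-i\tilde Ze_0 .
$$

By the definition of $\tilde f$, it follows that

$$
\tilde M\mathcal L_0\tilde W+\tilde Z\sum_{j\ge1}\tilde M_j\mathcal L_0B_j=i+\hat r_2+i\tilde Z\sum_{j\ge0}e_jD_j, \tag{20}
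$$

where

$$
D_j=\tilde M_{j+1}-\tilde M_j,\qquad \hat r_2=-i\tilde M\int_{T/4}^\infty e^{i\nu t}\tilde f\,dt .
$$

By (16), $\|r_2\|_2\le C\omega\|t\tilde f\|_2\le C\omega g\|\tilde\ell\|_2\preceq\omega g$.

Since $D_j$ vanishes at $E(T_j)$, the function $Q_j=D_j/(\nu-E(T_j))$ is analytic. We cancel the last sum in (20) by taking as trial amplitude

$$
\hat b=\tilde{\mathcal A}-i\tilde Z\sum_{j\ge0}e_jQ_j . \tag{21}
$$

Indeed, $e^{i\omega T_j}=i(-1)^j$, so

$$
\mathcal L(e_jQ_j)=e_j\Big\{D_j-\lambda^2\Sigma Q_j-(-1)^j\frac A2\big[Q_j(\nu+\omega)-2Q_j(\nu)+Q_j(\nu-\omega)\big]\Big\}. \tag{22}
$$

For $j=0,1$ we have, throughout $\mathbb D_\nu$,

$$
|Q_j|\preceq\frac g{A(y+\eta)} . \tag{23}
$$

If $|\nu-E(T_j)|\ge A\eta$, this follows from $|D_j|\preceq g$, which is a consequence of (16). Otherwise it follows by integrating $|D_j'|\preceq g/(A\sqrt\eta)$ from $E(T_j)$.

By (23), (9) and Cauchy's estimate for $Q_j''$, both terms after $D_j$ in (22) are

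$$
\preceq\frac{g\omega}{\langle\nu\rangle(y+\eta)}\preceq U,
$$

where we used $\omega\le\sqrt K\,\eta\sqrt\beta$.

**Step 4: summation.** Increasing $j$ by two multiplies each term of the two series in (21) by $e^{i(\nu-\tilde z)T}$. This factor is $\omega$-periodic and so commutes with $\mathcal L$. Steps 2 and 3 therefore give

$$
\mathcal L\hat b-i=\hat r_1+\hat r_2,\qquad |\hat r_1|\preceq\Pi U .
$$

In the half plane $\operatorname{Im}\nu\ge-\tilde\gamma/2$, the functions $\tilde M^{\pm1}$ are bounded and analytic, because $\tilde\gamma\ll\eta$. The modulus of the comb denominator is at least $cg$ there. Together with (17) and (23), the Paley–Wiener theorem shows that $b$ vanishes for $t<0$ and that $\|e^{\tilde\gamma t/2}b\|_2\le\eta^{-C}$. Hence $b$ is an admissible trial amplitude, and $b(t_2)$ is negligible for some $t_2\in[2t_1,3t_1]$.

Equations (14), (15) and (8) now give

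$$
\|\Psi_b(t_2)-\Psi(t_2)\|\preceq\int\frac{h\,(1+Y^{-3/4})}{\langle\nu\rangle}\,d\nu+\sqrt{g\omega}\preceq\eta^{1/4}.
$$

From Step 1, (11) and (23) we also have

$$
|\hat b|\preceq\Pi\beta^{-1/2}(1+Y^{-1/4}),\qquad |\hat b-\mathcal A|\preceq\Pi\beta^{-1/2}\big(\eta^{1/2}Y^{-1/4}+h\big).
$$

Since $\lambda^2\beta^{-1}\operatorname{mean}\Pi^2\le C$, Eq. (8) yields

$$
\|\psi_b\|^2_{L^2(\Delta<\eta)}\preceq\eta^{1/2},\qquad \|\psi_b+i\lambda v\mathcal A\|^2\preceq\eta .
$$

Lemma 2 gives $\mathcal E[-i\lambda v\mathcal A]\preceq\eta^{1/4}=\omega^{1/8}$. ∎

### 3.4. Proof of Theorem 2

Constants may now depend on $\omega$. Put $\delta=z_B-\epsilon_d$ and $b=a_0e^{-i\delta t}$ for $t\ge0$. Then $\psi_b=\psi_B$ and $\hat r=(\delta-\lambda^2\Sigma)\hat b$.

By (11), $|\alpha_m|\le C\beta^{-1/2}Y(\nu_m)^{-1/4}$, and so $|\delta|\preceq g$ by (8). For fixed $m$ and $N\ge1$ we have $J_m^2(N)+J_{m+1}^2(N)\ge c/N$. This follows from the large-argument asymptotics and the absence of common positive zeros. Hence $-\operatorname{Im}\delta\ge cg$. Summing over periods gives

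$$
|\hat b|\le C\,\Pi_B\,\beta^{-1/2}Y^{-1/4},\qquad \Pi_B=|1-e^{i(\nu-z_B)T}|^{-1},\qquad \operatorname{mean}\Pi_B\preceq1 .
$$

**The change over one period.** Let $\mathcal U$ be the interaction-picture propagator over a time interval $I$ of length at most $T$. Let $a$ be the amplitude that starts from the excited state $|d\rangle$, with $a=a_0$, at the beginning of $I$. Equation (1) gives

$$
|\langle d|\mathcal U|d\rangle-1|=\frac{\lambda^2}{2\pi}\Big|\int\overline{\widehat{a_01_I}}\;\Sigma\;\widehat{a1_I}\,d\nu\Big|\preceq g
$$

by (8), (9), (11) and (12). By unitarity, $\|\mathcal U^\dagger|d\rangle-|d\rangle\|\preceq\sqrt g$.

For any normalized solution we can therefore write $a=a_0(u_1+u_2)$, where $u_1$ equals $(a/a_0)(kT)$ on $[kT,(k+1)T)$. On each period, $|u_2|\preceq\sqrt g$ and $|\dot u_2|\le C\sqrt{g\beta}$. We estimate (13) at $t_2=2t_1$.

**The part with $u_2$.** Its pairing with $\delta b$ is $\preceq|\delta|\sqrt g\,t_1\preceq\sqrt g$. By (10), its transform over $[0,t_2]$ is $\preceq(g\beta)^{-1/2}(1+Y^{-1/2})$. Its pairing with $\lambda^2\Sigma\hat b$ is then also $\preceq\sqrt g$, by (8) and (9).

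**The part with $u_1$.** Split $r=r'+r''$, where

$$
r'=e^{-i\delta t}\sum_m[\delta-\lambda^2\Sigma(\nu_m)]\alpha_me^{-i\nu_mt},\qquad \hat r''=i\lambda^2\sum_m\alpha_m\frac{\Sigma(\nu_m)-\Sigma(\nu)}{\nu-\nu_m-\delta}.
$$

If $e^{-i\delta t}$ is frozen over a period, the integral of $\bar a_0r'$ over that period vanishes by the definition of $\delta$. The variation of $e^{-i\delta t}$ over a period is $\preceq g$. So by (11) and (8) each period contributes $\preceq g^2$, and all periods together contribute $\preceq g$.

For $r''$ we use

$$
|\Sigma(\nu_m)-\Sigma(\nu)|\preceq\frac{|\nu-\nu_m|}{\langle\nu\rangle\langle\nu_m\rangle}.
$$

When both points are far from the band, this follows from the definition of $\Sigma$. Otherwise it follows from (9) and the smoothness of $\Sigma$ at the finitely many $\nu_m$ near the band. Since $|\nu-\nu_m|\preceq|\nu-\nu_m-\delta|$, we obtain $|\hat r''|\preceq\lambda^2\beta^{-1/2}/\langle\nu\rangle$.

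The transform of $a_0u_1$ over $[0,t_2]$ is $\int_0^Te^{i\nu t}a_0\,dt$ times a trigonometric sum with $\preceq1/g$ coefficients of modulus at most one. By Parseval's identity that sum has mean modulus $\preceq g^{-1/2}$. The pairing with $r''$ is therefore $\preceq g^{-1/2}\lambda^2/\beta=\sqrt g$.

Finally, $b(t_2)$ is negligible. Since $\Pi_B$ is bounded near the band edges, $\|\psi_B\|^2_{L^2(\Delta<\eta)}\preceq g$. Lemma 2 completes the proof. ∎

## 4. High-harmonic spectrum and pulse emission

**The lines.** The first term of (6) is the emission during the first quarter period. The second is a comb with poles at $z+m\omega$. By (5),

$$
z=\epsilon_d+\frac{\lambda^2}{T}\int_0^T\Sigma(E(t))\,dt .
$$

This is what one obtains from $z_B$ by replacing $J_m^2(N)$ with its local mean $1/(\pi Np)$ and the sum with an integral. Thus, to the accuracy of Theorem 1, the positions and widths of the lines remain linear in $\lambda^2$ even at strong coupling. The higher orders appear in the amplitudes.

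**The plateau.** For $E_-\le\nu\le E_+$ put

$$
G(\nu)=-\operatorname{Im}\Theta(\nu)=\pi g\int_{E_-}^\nu\frac\rho p\,d\mu,\qquad G_+=G(E_+)=\frac{\gamma T}2 .
$$

Stationary phase in (7), at $\cos\tau=-x$, gives

$$
|\mathcal J|^2=\frac2{\pi Np}\Big[\cos^2(\xi-\operatorname{Re}\Theta)+\sinh^2G\Big]+O(N^{-3/2}) \tag{24}
$$

uniformly on compact subsets of $|x|<1$, where $\xi=N[x\arccos(-x)+p]-\pi/4$.

The Bessel law is the case $\Theta=0$. The accumulated level shift $\operatorname{Re}\Theta$ displaces its minima. The term $\sinh^2G$ fills them in, because the falling and rising sweeps radiate with unequal amplitudes and cannot cancel.

**Failure of the Bessel weights.** Fix $A$ and $g$ and let $\omega\to0$, so that $\lambda\to0$. On compact subsets of $\max(0,E_-)<\nu<\epsilon_d$, the late-time spectrum converges weakly to

$$
\bar S(\nu)=\frac{4e^{2G(\epsilon_d)}}{e^{4G_+}-1}\;G'(\nu)\cosh2G(\nu). \tag{25}
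$$

To prove this, we use three facts.

1. On such a set the phase in $W$ is nonstationary, so $|W|\preceq1$ and $\lambda W\to0$.
2. The function $f$ is independent of $\omega$. It is integrable, since $(1/M)'\in L^{3/2}$ gives $tf\in L^3$ by the Hausdorff–Young inequality. Dominated convergence then gives $Z\to1/M(\epsilon_d)$.
3. The bracket in (24) equals $\frac12[\cosh2G+\cos2(\xi-\operatorname{Re}\Theta)]$. The Fourier series of $\Pi^2$ converges absolutely, uniformly in $\omega$, and its frequencies are multiples of $T$. The frequency $2\xi'=(T/\pi)\arccos(-x)$ lies strictly between $0$ and $T$, so the oscillating term averages to zero.

Inserting these facts and the mean of $\Pi^2$ from (15) into (6) gives (25). This coarse-grained law has the rate-equation form found in Ref. [8], while Eq. (6) also contains the lines and their phases.

Normalized line weights proportional to $\rho(\nu_m)J_m^2(N)$ would instead give the envelope $G'/G_+$. Since $\cosh2G$ is not constant, they are wrong for every fixed $g>0$, even though $\lambda\to0$. Together with Theorem 2, this shows that small $\lambda$ is neither sufficient nor necessary for the Bessel law.

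**The pulses.** Each term $j\ge1$ of (4) is the wave packet emitted in one sweep. Since $|B_j|^2\sim2\pi/(\beta p)$ inside the plateau, its spectrum there is asymptotically

$$
|ZM_+|^2\,e^{-2(j-1)G_+}\;2G'(\nu)\times\begin{cases}e^{-2[G_+-G(\nu)]},&j\text{ odd},\\ e^{-2G(\nu)},&j\text{ even}.\end{cases}
$$

Successive packets are thus weighted alternately toward high and low frequencies.

Now fix any $\lambda$ and $\beta$ and let $\omega\to0$, so that $A\to\infty$. Then $p\to1$ on the band. By stationary phase, the $j$th packet becomes a constant multiple of

$$
e^{i\nu jT/2}\,v(\nu)\exp\Big\{i(-1)^j\Big[\frac{(\nu-\epsilon_d)^2}{2\beta}-g\int_0^\nu\Sigma\,d\mu\Big]\Big\}.
$$

Apart from the delay factor, these are two shapes that do not depend on $\omega$, namely the Demkov–Osherov packets of a rising and a falling sweep. The photon is therefore a train of separated pulses at distances $t-jT/2$ from the atom. Its decay constant is $\gamma\sim(\lambda^2/A)\int\rho\,d\nu$. For the model of Ref. [1] this is $8\pi^2\lambda^2/A$, at any coupling.

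## 5. Conclusion

We have determined the photon emitted in the driven Friedrichs model without assuming weak coupling. For many harmonics it is given by Eqs. (5)–(7), with a norm error that vanishes uniformly over the range of Theorem 1. The parameter that controls the Bessel law is $g=\lambda^2/(A\omega)$. When $g$ is not small, the complex phase $\Theta$ changes the minima and the envelope of the plateau and shapes the pulses.

The results are asymptotic, and we do not claim that the exponents are optimal. They do not cover the case in which both $\omega$ and $g$ are of order one. They control the emitted state, so $z$ is a pole of the approximating amplitude, and we have not located the exact poles on the second sheet. Like Ref. [1], they concern the rotating-wave Hamiltonian. Including the counter-rotating terms would require states with several photons.
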